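\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Zh}{\widehat Z}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Stability of the U(1) Higgs ground state:\\
a short proof of global existence and uniform energy bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dong, LeFloch and Wyatt
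on the stability of the ground state of the $U(1)$ Higgs model with a Dirac
field. It includes their decay rates, uniform in the Dirac mass, and their
bounded top-order energy for the bosons. The obstacle is a source, quadratic in
the Dirac field, whose norm on hyperboloids decays too slowly to be integrated.
We observe that this source has bounded variation in hyperbolic time, which is
enough to keep a Klein--Gordon energy bounded. No normal form, null form or
second-order Dirac equation is then needed, and the theorem follows from two
linear energy estimates and a product estimate.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\paragraph*{Main objective.}

Dong, LeFloch and Wyatt \cite{DLW} proved that small, compactly supported
perturbations of the ground state of the abelian Higgs model with a fermion
exist globally and disperse, with estimates that survive the limit of vanishing
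fermion mass. Our purpose is to prove their theorem by a simpler argument. Like
them, we work on hyperboloids, following Klainerman \cite{Klainerman},
H\"ormander \cite{Hormander}, and LeFloch and Ma \cite{LM}. We take for granted
only textbook facts about Sobolev spaces and about the linear and
local-in-time theory of hyperbolic equations.

\paragraph*{The model of interest.}

Let $\eta=\mathrm{diag}(-1,1,1,1)$ and $\Box=-\del_t^2+\Delta$. Greek indices
run from $0$ to $3$, and $a,b$ from $1$ to $3$. The Dirac matrices satisfy
$\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=-2\eta^{\mu\nu}I_4$, with $\gamma^0$
Hermitian and $\gamma^a$ anti-Hermitian. Given constants $q\neq0$,
$\lambda,v>0$ and $g\ge0$, the three masses are defined by
\[
m_q^2=2q^2v^2,\qquad m_\lambda^2=4\lambda v^2,\qquad m_g=gv^2 .
\]
Fix a constant $\phi_0\in\CC$ with $|\phi_0|=v$. The unknowns are a real vector
field $A^\nu$, a Higgs field $\phi=\phi_0+\chi$ and a spinor $\psi$ with values
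in $\CC^4$. Set
\[
\chi_\pm:=\phi_0^*\chi\pm\chi^*\phi_0,\qquad
\rho:=\chi_++|\chi|^2=|\phi|^2-v^2 .
\]
The evolution equations, as given in \cite[Section 5.1]{DLW}, are
\begin{equation}\label{eq:model}
\begin{aligned}
(\Box-m_q^2)A^\nu
&=iq(\chi^*\del^\nu\chi-\chi\,\del^\nu\chi^*)+2q^2\rho A^\nu
  +q\,\psi^*\gamma^0\gamma^\nu\psi,\\
\Box\chi-\frac{\phi_0}{2v^2}\big(m_q^2\chi_-+m_\lambda^2\chi_+\big)
&=2iqA^\mu\del_\mu\chi+q^2\chi_-\chi+q^2A^\mu A_\mu\phi\\
&\quad+2\lambda\big(|\chi|^2\phi_0+\rho\chi\big)-g\phi\,\psi^*\gamma^0\psi,\\
(i\gamma^\mu\del_\mu-m_g)\psi&=g\rho\psi-q\gamma^\mu A_\mu\psi,
\end{aligned}
\end{equation}
and the gauge constraint is
\begin{equation}\label{eq:gauge}
\Gamma:=\del_\nu A^\nu+iq\chi_-=0 .
\end{equation}
We prescribe
\begin{equation}\label{eq:data}
(A,\chi,\psi)|_{t=t_0}=(A_0,\chi_0,\psi_0),\qquad
(\del_tA,\del_t\chi)|_{t=t_0}=(A_1,\chi_1).
\end{equation}
These data are \textbf{Lorenz compatible} if $\Gamma=\del_t\Gamma=0$ at
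$t=t_0$, where $\del_t^2A^0$ is computed from \eqref{eq:model}.\footnote{This
is the condition of \cite[Lemma 5.3]{DLW}. We refer to the arXiv version, which
has two sign misprints relevant here. Its introduction has $m_\lambda^2\chi_-$
in place of $m_\lambda^2\chi_+$, and its expanded form of $\del_t\Gamma=0$ has
the opposite sign in front of $iq(\chi_0^*\chi_1-\chi_1^*\chi_0)$.
Compatibility plays no role in our existence proof or in our estimates.}

\paragraph*{The stability theorem.}

Write $r=|x|$ and $s=\sqrt{t^2-r^2}$. Let $\Hcal_s$ be the level sets of $s$ in
$\{t>r\}$, and let $L_a=x_a\del_t+t\del_a$ be the boosts. Integrals over
$\Hcal_s$ are taken with respect to $dx$, so that
\[
\|f\|_{L^2(\Hcal_s)}^2:=\int_{\RR^3}\big|f(\sqrt{s^2+r^2},x)\big|^2\,dx .
\]
This norm is denoted by $L^2_f(\Hcal_s)$ in \cite{DLW}. As in that paper, the
data are supported in the cone $\{r\le t-1\}$. Any compact support can be
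placed there by a translation in time, and the constants depend on its size
through $t_0$.

\begin{theorem}[Nonlinear stability of the ground state]\label{thm:main}
Fix $q,\lambda,v$ as above, $t_0>1$ and an integer $N\ge3$. There are
$\eps_0,C>0$, depending only on these parameters, with the following property.
Let $m_g\in[0,\min(m_q,m_\lambda)]$ and $\eps\in(0,\eps_0)$, and let the data
\eqref{eq:data} be supported in $\{r\le t_0-1\}$ and satisfy
\[
\|A_0,\chi_0,\psi_0\|_{H^{N+1}(\RR^3)}+\|A_1,\chi_1\|_{H^N(\RR^3)}\le\eps .
\]
Then \eqref{eq:model} has a unique solution in
$H^{N+1}_\loc([t_0,\infty)\times\RR^3)$ with these data, and
\begin{equation}\label{eq:decay}
|A|+|\chi|\le C\eps\,t^{-3/2},\qquad
|\psi|\le C\eps\min\big(t^{-1},m_g^{-1}t^{-3/2}\big),
\end{equation}
where $m_g^{-1}=+\infty$ if $m_g=0$. For all $s\ge t_0$ and $|I|+|J|\le N$,
\begin{equation}\label{eq:energies}
\begin{aligned}
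\big\|(s/t)\,\del^IL^J(\del_\mu A_\nu,\del_\mu\chi)\big\|_{L^2(\Hcal_s)}
&\le C\eps,\\
\big\|(s/t)\,\del^IL^J\del_\mu\psi\big\|_{L^2(\Hcal_s)}&\le C\eps\log s .
\end{aligned}
\end{equation}
If the data are Lorenz compatible, then \eqref{eq:gauge} holds for all
$t\ge t_0$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{DLW}, with $N\ge3$ in place of $N\ge6$. Our proof of
existence and of \eqref{eq:decay}--\eqref{eq:energies} uses only the list
\eqref{eq:monomials} of monomials that occur in the equations, and allows
arbitrary bounded constant coefficients. It therefore also applies to the
Dirac--Proca evolution equations of \cite{DLW}, with the Dirac mass in a
bounded interval.
\end{remark}

\paragraph*{The main difficulty and earlier work.}

The hyperboloidal energies control a boson $u$ in $L^2(\Hcal_s)$, but control
$\del u$ and $\psi$ only with the weight $s/t$. As a result, a product that
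contains an undifferentiated boson decays like $s^{-3/2}$ in $L^2(\Hcal_s)$. A
product $G$ of two spinors, such as the current $\psi^*\gamma^0\gamma^\nu\psi$,
is only $O(s^{-1})$ uniformly in $m_g$, and this is not integrable.

For the massless Dirac--Proca system, Tsutsumi \cite{Tsutsumi} removed such a
source by passing to the unknown $u+m^{-2}G$, a normal form in the spirit of
Shatah \cite{Shatah}. He treated the Maxwell--Higgs equations in
\cite{Tsutsumi2}, and Katayama \cite{Katayama} applied the transformation to a
general class of systems with fixed masses. The proof in \cite{DLW} also uses
it, for both the gauge field and the Higgs field. One must then square the
Dirac operator, estimate the resulting null forms and mass terms, and propagate
two different energies for the spinor. Later, Zhang \cite{Zhang} obtained
stability uniformly in the mass, without compact support, for the scalar
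Dirac--Klein--Gordon system, where the vector current does not occur. We know
of no proof of Theorem~\ref{thm:main} other than that of \cite{DLW}.

\paragraph*{Strategy of proof.}

We leave $G$ in the equation. In the coordinates $(s,x)$ one has
$\del_s=(s/t)\del_t$, and $G$ enters the energy identity through
$\iint G\,\del_su\,dx\,ds$. We integrate by parts in $s$. This moves the weight
$s/t$ from the boson, which no longer needs it, to the spinors, which do. The
product $\del_sG\sim(s/t)\,\psi\,\del_t\psi$ is $O(s^{-3/2}\log s)$ in
$L^2(\Hcal_s)$, even at top order. With this observation all the estimates
close at once in a single norm, and the solution is the fixed point of a
contraction.

The integration by parts is a counterpart of Tsutsumi's transformation at the
level of the energy, but it involves only $\del_tG$ and not $\Box G$. A close
relative is \cite[Proposition 2.2]{DW}, where Dong and Wyatt move a slowly
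decaying potential into the Klein--Gordon energy. From \cite{DLW} we borrow the
Dirac energy, the idea of reading the decay of $m_g\psi$ off the equation, and
the splitting of $\chi$. The modified boosts are those of Bachelot
\cite{Bachelot}, and the Sobolev inequality goes back to
\cite{Klainerman,Hormander}. All of these are proved again below. Global
iteration schemes for related systems appear in \cite{Bachelot,Dong}.

\paragraph*{Outline of this paper.}

Section~\ref{sec:energy} contains the two linear estimates.
Section~\ref{sec:structure} describes the nonlinearities, propagates the gauge
and estimates products. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:fixed}. Constants implied by $\lesssim$ and $\simeq$ never
depend on $m_g$, $\eps$ or $s$.

\section{Hyperboloidal energy estimates}\label{sec:energy}

\subsection{The foliation and the vector fields}

To leave room for a cutoff in time, we use the slightly larger cone
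$\Kcal:=\{r\le t-1/2\}$. Since $s^2=(t-r)(t+r)$,
\begin{equation}\label{eq:cone}
1/2\le s\le t\le2s^2\qquad\text{in }\Kcal .
\end{equation}
In particular, the part of $\Kcal$ below any $\Hcal_s$ is compact. In this
section all functions are smooth on $\RR^{1+3}$ and supported in $\Kcal$. They
vanish for $t\le1/2$, so no initial terms appear. As $dt\,dx=(s/t)\,ds\,dx$,
the divergence theorem for a vector field $j^\mu$ reads
\begin{equation}\label{eq:div}
\int_{\Hcal_s}\Big(j^0-\frac{x_a}{t}j^a\Big)dx
=\int_{1/2}^s\int_{\Hcal_\sigma}\frac{\sigma}{t}\,\del_\mu j^\mu\,dx\,d\sigma .
\end{equation}

Let $Z^I$ denote any word of length $|I|$ in the fields $\del_\mu,L_a$, all of
which commute with $\Box$. Put $|f|_k:=\sum_{|I|\le k}|Z^If|$. We use the two
norms
\[
\|f\|_s:=\big\|\,|f|_N\big\|_{L^2(\Hcal_s)},\qquad
[f]_s:=\big\|(s/t)\,|f|_N\big\|_{L^2(\Hcal_s)}\le\|f\|_s .
\]
Each commutator $[\del_\mu,L_a]$ is zero or a translation. Hence, with $\del f$
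the spacetime gradient,
\begin{equation}\label{eq:comm}
|\del f|_k\simeq\sum_{|I|\le k}|\del Z^If| .
\end{equation}

For spinors, let $\Zh^I$ be the same words with $L_a$ replaced by
$L_a-\frac12\gamma^0\gamma^a$. They commute with $\gamma^\mu\del_\mu$, because
\[
[\gamma^\mu\del_\mu,L_a]=\gamma^0\del_a+\gamma^a\del_t
=\tfrac12[\gamma^\mu,\gamma^0\gamma^a]\,\del_\mu .
\]
The modification is a constant matrix, so
$|\psi|_k\simeq\sum_{|I|\le k}|\Zh^I\psi|$.

\subsection{The Klein--Gordon equation with a source of bounded variation}

The next estimate is the key step. It asks for no integrability of $G$ itself.

\begin{proposition}[Energy estimate for the bosons]\label{prop:KG}
Let $m>0$, and let $w,F,G$ be real functions with $(\Box-m^2)w=F+G$. Then, with
a constant depending only on $m$ and $N$,
\begin{equation}\label{eq:KG}
\|w\|_s+[\del w]_s\lesssim
\int_{1/2}^s\big(\|F\|_\sigma+[\del G]_\sigma\big)\,d\sigma .
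\end{equation}
\end{proposition}

\begin{proof}
Take $j^0=|\del w|^2+m^2w^2$ and $j^a=-2\del_tw\,\del_aw$, so that
$\del_\mu j^\mu=-2(F+G)\del_tw$. Let $\Ecal(s)$ be the left-hand side of
\eqref{eq:div}. Since $|x_aj^a|\le r|\del w|^2$ and $1-r/t\ge\frac12(s/t)^2$,
\begin{equation}\label{eq:coercive}
\Ecal(s)\ge\tfrac12\|(s/t)\del w\|_{L^2(\Hcal_s)}^2
+m^2\|w\|_{L^2(\Hcal_s)}^2 .
\end{equation}
Regard all functions as functions of $(\sigma,x)$, so that
$(\sigma/t)\del_t=\del_\sigma$. We use \eqref{eq:div} and integrate by parts in
$\sigma$, noting that $G=0$ at $\sigma=1/2$:
\begin{align*}
\Ecal(s)&=-2\int_{1/2}^s\int_{\RR^3}(F+G)\,\del_\sigma w\,dx\,d\sigma\\
&=-2\int_{1/2}^s\int_{\RR^3}\Big(F\,\del_\sigma w
+\big(w(s,x)-w(\sigma,x)\big)\,\del_\sigma G\Big)dx\,d\sigma .
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{eq:coercive},
\[
\Ecal(s)\lesssim\sup_{\sigma\le s}\Ecal(\sigma)^{1/2}
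\int_{1/2}^s\Big(\|F\|_{L^2(\Hcal_\sigma)}
+\|(\sigma/t)\del_tG\|_{L^2(\Hcal_\sigma)}\Big)d\sigma .
\]
The right-hand side is nondecreasing in $s$, so it also bounds
$\sup_{\sigma\le s}\Ecal(\sigma)$. Thus $\Ecal(s)^{1/2}$ is at most a constant
times the integral. Apply this to $Z^Iw$ for $|I|\le N$ and use
\eqref{eq:comm}.
\end{proof}

\subsection{The Dirac equation}

\begin{proposition}[Energy estimate for the spinor]\label{prop:Dirac}
Let $M\ge0$ and $(i\gamma^\mu\del_\mu-M)\psi=Q$. Then, with constants depending
only on $N$,
\begin{align}
[\psi]_s&\lesssim\int_{1/2}^s\|Q\|_\sigma\,d\sigma,\label{eq:Dirac}\\
M\big\|\,|\psi|_2\big\|_{L^2(\Hcal_s)}
&\lesssim\|Q\|_s+\int_{1/2}^s\|Q\|_\sigma\,d\sigma.\label{eq:mass}
\end{align}
\end{proposition}

\begin{proof}
The matrices $\gamma^0$ and $\gamma^0\gamma^\mu$ are Hermitian, so
\begin{equation}\label{eq:current}
\del_\mu(\psi^*\gamma^0\gamma^\mu\psi)=2\,\mathrm{Im}(\psi^*\gamma^0Q).
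\end{equation}
For this current the integrand on the left of \eqref{eq:div} is $\psi^*P\psi$,
where $P:=I_4-(x_a/t)\gamma^0\gamma^a$ is Hermitian. From
$(P-I_4)^2=(r/t)^2I_4$ we get $2P=P^2+(s/t)^2I_4$. Therefore
\[
\|P\psi\|_{L^2(\Hcal_s)}^2+\|(s/t)\psi\|_{L^2(\Hcal_s)}^2
\le4\int_{1/2}^s\|(\sigma/t)\psi\|_{L^2(\Hcal_\sigma)}
\|Q\|_{L^2(\Hcal_\sigma)}\,d\sigma .
\]
Take the supremum as before, and apply the result to $\Zh^I\psi$. This gives
\begin{equation}\label{eq:Dirac-full}
[\psi]_s+\sum_{|I|\le N}\|P\Zh^I\psi\|_{L^2(\Hcal_s)}
\lesssim\int_{1/2}^s\|Q\|_\sigma\,d\sigma,
\end{equation}
which contains \eqref{eq:Dirac}. Next, substitute
$\del_a=t^{-1}L_a-(x_a/t)\del_t$ in the equation for $\Zh^I\psi$:
\[
M\Zh^I\psi=i\gamma^0P\,\del_t\Zh^I\psi+it^{-1}\gamma^aL_a\Zh^I\psi-\Zh^IQ .
\]
For $|I|\le2$, the first two terms on the right are bounded in $L^2(\Hcal_s)$
by \eqref{eq:Dirac-full}, since $N\ge3$ and $t^{-1}\le2s/t$. This proves
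\eqref{eq:mass}.
\end{proof}

\section{Structure and nonlinearities of the $U(1)$ model}\label{sec:structure}

\subsection{The model as a Dirac--Klein--Gordon system}

Write $\chi=(\phi_0/v)(\xi_1+i\xi_2)$ with $\xi_1,\xi_2$ real. Then
$\chi_+=2v\xi_1$ and $\chi_-=2iv\xi_2$, and the left-hand side of the second
equation in \eqref{eq:model} becomes
\[
(\phi_0/v)\big((\Box-m_\lambda^2)\xi_1+i(\Box-m_q^2)\xi_2\big).
\]
In terms of $u=(A^0,\dots,A^3,\xi_1,\xi_2)\in\RR^6$, the system is therefore
\begin{equation}\label{eq:system}
(\Box-m_k^2)u_k=F_k+G_k\quad(1\le k\le6),\qquad
(i\gamma^\mu\del_\mu-m_g)\psi=Q,
\end{equation}
with $m_k\in\{m_q,m_\lambda\}$. The sources are linear combinations of the
following monomials:
\begin{equation}\label{eq:monomials}
F:\ uu,\ u\,\del u,\ uuu,\ u\psi\psi;\qquad
G:\ \psi\psi;\qquad
Q:\ u\psi,\ uu\psi .
\end{equation}
Here $u$ stands for any component of $u$, and $\psi$ for any component of
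$\psi$ or its conjugate. The coefficients are constants. They are bounded
independently of $m_g$, because $0\le g\le m_q/v^2$.

\subsection{Propagation of the gauge condition}

\begin{lemma}\label{lem:gauge}
An $H^{N+1}_\loc$ solution of \eqref{eq:model} with Lorenz compatible data
satisfies $\Gamma=0$.
\end{lemma}

\begin{proof}
In terms of $\phi$, the first two equations in \eqref{eq:model} are
\begin{align*}
\Box A^\nu+iq\,\del^\nu\chi_-
&=2q^2|\phi|^2A^\nu+iq(\phi^*\del^\nu\phi-\phi\,\del^\nu\phi^*)
+q\,\psi^*\gamma^0\gamma^\nu\psi,\\
\Box\phi&=2iqA^\mu\del_\mu\phi+q^2\chi_-\phi
+\big(q^2A^\mu A_\mu+2\lambda\rho-g\psi^*\gamma^0\psi\big)\phi .
\end{align*}
The last bracket is real and $\chi_-$ is imaginary, so
\[
\phi^*\Box\phi-\phi\,\Box\phi^*=2iqA^\mu\del_\mu|\phi|^2+2q^2\chi_-|\phi|^2 .
\]
The Dirac current is divergence free by \eqref{eq:current}, since
$\psi^*\gamma^0Q$ is real for $Q=g\rho\psi-q\gamma^\mu A_\mu\psi$. The
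divergence of the first equation is thus
\[
\Box\Gamma=2q^2\del_\nu(|\phi|^2A^\nu)-2q^2A^\mu\del_\mu|\phi|^2
+2iq^3\chi_-|\phi|^2=2q^2|\phi|^2\,\Gamma .
\]
This is a linear wave equation with a continuous potential and zero data.
\end{proof}

\subsection{Sobolev and product estimates}

\begin{lemma}\label{lem:product}
Let $f,h\in H^N_\loc(\RR^{1+3})$ be supported in $\Kcal$. For almost every
$s\ge1/2$,
\begin{equation}\label{eq:Sobolev}
\sup_{\Hcal_s}\,t^{3/2}(s/t)^\kappa|f|
\lesssim\big\|(s/t)^\kappa|f|_2\big\|_{L^2(\Hcal_s)},\qquad\kappa=0,1,
\end{equation}
and
\begin{subequations}
\begin{align}
\|fh\|_s&\lesssim s^{-3/2}\,\|f\|_s\,[h]_s,\label{eq:prod-a}\\
{[fh]_s}&\lesssim s^{-3/2}\,[f]_s\,[h]_s,\label{eq:prod-b}\\
\|fh\|_s&\lesssim s^{-1}\,[f]_s\,[h]_s.\label{eq:prod-c}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
By approximation we may take $f,h$ smooth. Fix $(t_*,x_*)\in\Hcal_s$ and let
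$B=\{|x-x_*|\le t_*/2\}$. On $\Hcal_s$ the function $t$ is $1$-Lipschitz in
$x$, so $t\simeq t_*$ on $B$. The restriction
$\tilde f(x)=f(\sqrt{s^2+r^2},x)$ satisfies
\[
\del_a\tilde f=t^{-1}L_af,\qquad
\del_b\del_a\tilde f=t^{-2}\big(L_bL_af-(x_b/t)L_af\big).
\]
The embedding $H^2\subset L^\infty$ on the unit ball, rescaled to $B$, gives
\[
t_*^{3/2}|\tilde f(x_*)|
\lesssim\sum_{k\le2}t_*^k\|\nabla^k\tilde f\|_{L^2(B)}
\lesssim\big\|\,|f|_2\big\|_{L^2(B)} .
\]
Multiplying by $(s/t_*)^\kappa$ proves \eqref{eq:Sobolev}.

Applied to $Z^If$, and combined with \eqref{eq:cone}, this inequality shows
that on $\Hcal_s$
\[
(t/s)|f|_{N-2}\lesssim s^{-3/2}\|f\|_s,\qquad
|f|_{N-2}\lesssim s^{-3/2}[f]_s,\qquad
(t/s)|f|_{N-2}\lesssim s^{-1}[f]_s,
\]
and likewise for $h$. Since $\lfloor N/2\rfloor\le N-2$, the Leibniz rule gives
\[
|fh|_N\lesssim|f|_{N-2}\,|h|_N+|f|_N\,|h|_{N-2}.
\]
The first two pointwise bounds now yield \eqref{eq:prod-a}, the second yields
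\eqref{eq:prod-b}, and the third yields \eqref{eq:prod-c}.
\end{proof}

\section{Fixed point argument}\label{sec:fixed}

\subsection{The solution space and the linear problem}

Put $\ell(s)=\log(2+s)$. Let $X$ be the Banach space of pairs
$U=(u,\psi)\in H^{N+1}_\loc(\RR^{1+3})$, supported in $\Kcal$, with finite norm
\[
\|U\|_X:=\operatorname*{ess\,sup}_{s\ge1/2}
\Big(\|u\|_s+[\del u]_s+[\psi]_s+\ell(s)^{-1}[\del\psi]_s\Big).
\]
Let $Y$ be the space of sources
$S=(F,G,Q)\in H^N_\loc\times H^{N+1}_\loc\times H^{N+1}_\loc$, supported in
$\Kcal$, with finite norm
\[
\|S\|_Y:=\int_{1/2}^\infty\big(\|F\|_s+[\del G]_s+\|Q\|_s\big)\,ds
+\sup_{s\ge1/2}\,\ell(s)^{-1}\int_{1/2}^s\|\del Q\|_\sigma\,d\sigma .
\]
Denote by $\Rcal S$ the solution of the linear equations \eqref{eq:system},
with prescribed source $S$, that vanishes for $t<1/2$. By finite speed of
propagation it is supported in $\Kcal$.

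\begin{lemma}[Linear estimate]\label{lem:linear}
One has $\|\Rcal S\|_X\lesssim\|S\|_Y$. Moreover, the four terms in the norm of
$\Rcal S$ are continuous in $s$, and \eqref{eq:mass} holds with $M=m_g$.
\end{lemma}

\begin{proof}
For smooth $S$, apply \eqref{eq:KG} to each $u_k$, and \eqref{eq:Dirac} to
$\psi$ and $\del_\mu\psi$. In general, mollify $S$ with kernels supported in
$\{r\le t\}$, which keeps the support in $\Kcal$. The part of $\Kcal$ below
$\Hcal_s$ is compact, so the integrals in \eqref{eq:KG} and \eqref{eq:Dirac}
converge. The same estimates, applied to differences, show that the solutions
converge in the norms on the left, locally uniformly in $s$. Finally
\eqref{eq:mass} passes to the limit, because $\|Q\|_s$ converges by the trace
theorem.
\end{proof}

\subsection{Estimates for the nonlinearities}

Let $\Ncal(U)=(F,G,Q)$ be the nonlinearity of \eqref{eq:system}. For $U\in X$
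it has the regularity required in $Y$, since $H^k_\loc(\RR^{1+3})$ is an
algebra for $k\ge3$.

\begin{lemma}[Nonlinear estimate]\label{lem:nonlinear}
If $\|U\|_X,\|U'\|_X\le\delta\le1$, then
\[
\|\Ncal(U)-\Ncal(U')\|_Y\lesssim\delta\,\|U-U'\|_X .
\]
\end{lemma}

\begin{proof}
The monomials \eqref{eq:monomials} are bilinear or trilinear over $\RR$. It is
therefore enough to bound each of them in $Y$ when its factors come from
possibly different elements of the unit ball of $X$. There are three cases.
\begin{itemize}
\item Every monomial of $F$, $Q$ and $\del Q$ other than $(\del u)\psi$ is an
undifferentiated $u$ times one or two of $u,\del u,\psi,\del\psi$, with at most
one $\del\psi$. By \eqref{eq:prod-a}, used once or twice, its norm
$\|\cdot\|_s$ is $O(s^{-3/2}\ell(s))$, which is integrable.
\item The monomials of $\del G$ satisfy
$[\psi\,\del\psi]_s\lesssim s^{-3/2}\ell(s)$ by \eqref{eq:prod-b}.
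\item The remaining monomial occurs only in $\del Q$. By \eqref{eq:prod-c} it
satisfies $\|(\del u)\psi\|_s\lesssim s^{-1}$, and
$\int_{1/2}^s\sigma^{-1}d\sigma\lesssim\ell(s)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent\textbf{Step 1. The data as a source.}
The space $H^N(\RR^3)$ is an algebra, and the free Dirac flow is unitary on
$H^{N+1}(\RR^3)$. For small $\eps$, the usual Picard iteration therefore gives
a solution $V=(u,\psi)$ of \eqref{eq:system} with the prescribed data on the
slab $|t-t_0|\le1/4$, and $(u,\del_tu,\psi)$ is $O(\eps)$ in
$H^{N+1}\times H^N\times H^{N+1}$ there. Expressing time derivatives through
the equations, and using $m_g\le m_q$, we see that $V$ is $O(\eps)$ in the
spacetime norm $H^{N+1}$ of the slab. Its support lies in
$\{r\le t_0-1+|t-t_0|\}$, and hence in $\Kcal$.

Let $\zeta(t)$ be smooth, equal to $0$ for $t\le t_0-1/5$ and to $1$ for
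$t\ge t_0-1/6$. For $t<t_0+1/4$, the pair $\zeta V$ solves \eqref{eq:system}
with the additional sources
\begin{align*}
F_0&=-\zeta''u-2\zeta'\del_tu+\zeta\,(F+G)(V)-(F+G)(\zeta V),\\
Q_0&=i\zeta'\gamma^0\psi+\zeta\,Q(V)-Q(\zeta V).
\end{align*}
These are supported in the compact set $\Kcal\cap\{t\le t_0-1/6\}$. Extended by
zero, they are $O(\eps)$ in $H^N(\RR^{1+3})$ and $H^{N+1}(\RR^{1+3})$
respectively. Thus $S_0:=(F_0,0,Q_0)$ satisfies $\|S_0\|_Y\lesssim\eps$.

\medskip
\noindent\textbf{Step 2. Global existence.}
By Lemma~\ref{lem:linear}, $\|\Rcal S_0\|_X\le C_0\eps$ for some $C_0$
independent of $m_g$. By Lemmas~\ref{lem:linear} and \ref{lem:nonlinear}, and
since $\Ncal(0)=0$, the map
\[
U\longmapsto\Rcal\big(S_0+\Ncal(U)\big)
\]
is a contraction of the ball $\{\|U\|_X\le2C_0\eps\}$ when $\eps<\eps_0$, with
$\eps_0$ independent of $m_g$. From now on $U=(u,\psi)$ denotes its fixed
point.

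Two $H^{N+1}_\loc$ solutions of the same system are $C^1$, so their difference
solves a linear system with locally bounded lower-order coefficients. If their
data agree, the standard energy estimate in backward light cones and Gronwall's
inequality show that they coincide. This proves the uniqueness statement. It
also shows that $U=\zeta V$ for $t<t_0+1/4$, as both vanish for $t<1/2$. Hence
$U$ takes the data \eqref{eq:data} and solves \eqref{eq:model} for $t\ge t_0$,
where $S_0=0$. For compatible data, Lemma~\ref{lem:gauge} gives
\eqref{eq:gauge}.

\medskip
\noindent\textbf{Step 3. Energy bounds and decay.}
The estimates \eqref{eq:energies} are contained in $\|U\|_X\lesssim\eps$, since
$\ell(s)\lesssim\log s$ for $s\ge t_0$. They hold for every such $s$ by the
continuity in Lemma~\ref{lem:linear}. As $U$ is continuous, it suffices to
prove pointwise bounds on almost every $\Hcal_s$. From \eqref{eq:Sobolev} and
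\eqref{eq:cone},
\[
|u|\lesssim\eps\,t^{-3/2},\qquad
|\psi|\lesssim\eps\,t^{-1/2}s^{-1}\lesssim\eps\,t^{-1}.
\]
It remains to show that $m_gt^{3/2}|\psi|\lesssim\eps$. For $s\le t_0$ this
follows from the last bound, because $t\le2t_0^2$ in $\Kcal$ and $m_g\le m_q$.
For $s\ge t_0$, the source $Q_0$ vanishes near $\Hcal_s$, and
$\|Q(U)\|_s\lesssim\eps^2$ by \eqref{eq:prod-a}. So \eqref{eq:Sobolev} and
\eqref{eq:mass} give
\[
m_g\sup_{\Hcal_s}t^{3/2}|\psi|
\lesssim\|Q(U)\|_s+\|S_0+\Ncal(U)\|_Y\lesssim\eps .
\]
This proves \eqref{eq:decay} and completes the proof of
Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{Bachelot} \textsc{A. Bachelot,}
Probl\`eme de Cauchy global pour des syst\`emes de Dirac--Klein--Gordon,
Ann. Inst. Henri Poincar\'e 48 (1988), 387--422.

\bibitem{Dong} \textsc{S. Dong,}
The zero mass problem for Klein--Gordon equations,
arXiv:1905.08620.

\bibitem{DLW} \textsc{S. Dong, P.G. LeFloch, and Z. Wyatt,}
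Global evolution of the U(1) Higgs Boson: nonlinear stability and uniform
energy bounds,
Ann. Henri Poincar\'e 22 (2021), 677--713; arXiv:1902.02685.

\bibitem{DW} \textsc{S. Dong and Z. Wyatt,}
Stability of a coupled wave--Klein--Gordon system with quadratic
nonlinearities,
J. Differential Equations 269 (2020), 7470--7497; arXiv:1811.10022.

\bibitem{Hormander} \textsc{L. H\"ormander,}
\textsl{Lectures on nonlinear hyperbolic differential equations,}
Springer, Berlin, 1997.

\bibitem{Katayama} \textsc{S. Katayama,}
Global existence for coupled systems of nonlinear wave and Klein--Gordon
equations in three space dimensions,
Math. Z. 270 (2012), 487--513.

\bibitem{Klainerman} \textsc{S. Klainerman,}
Global existence of small amplitude solutions to nonlinear Klein--Gordon
equations in four space-time dimensions,
Comm. Pure Appl. Math. 38 (1985), 631--641.

\bibitem{LM} \textsc{P.G. LeFloch and Y. Ma,}
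\textsl{The hyperboloidal foliation method,}
World Scientific, 2014.

\bibitem{Shatah} \textsc{J. Shatah,}
Normal forms and quadratic nonlinear Klein--Gordon equations,
Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem{Tsutsumi} \textsc{Y. Tsutsumi,}
Global solutions for the Dirac--Proca equations with small initial data in
$3+1$ space time dimensions,
J. Math. Anal. Appl. 278 (2003), 485--499.

\bibitem{Tsutsumi2} \textsc{Y. Tsutsumi,}
Stability of constant equilibrium for the Maxwell--Higgs equations,
Funkcial. Ekvac. 46 (2003), 41--62.

\bibitem{Zhang} \textsc{Q. Zhang,}
Global stability of the Dirac--Klein--Gordon system in two and three space
dimensions,
arXiv:2303.08278.

\end{thebibliography}
\end{document}
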